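\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\diag}{diag}

\title[A linear regularity bound]{A linear regularity bound for\\ twisted commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be the free twisted commutative algebra on $d$ generators of degree~1. Sam and Snowden proved that the first $\lfloor \tfrac14 d^2 \rfloor+2$ terms of the minimal free resolution of an $A$-module control its regularity. We give a proof, less than a page long, that uses only the Koszul complex and Pieri's rule. It yields an explicit linear bound and needs only the first $d+1$ terms. We show that this number of terms is optimal.
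\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Fix a complex vector space $E$ of dimension $d \ge 1$, and consider the twisted commutative algebra (tca) $A=\Sym(E \otimes \bC^{\infty})$. An $A$-module will always carry a compatible polynomial action of $\GL_{\infty}$; it need not be finitely generated. For such a module $M$, write $t_i(M)$ for the supremum of the degrees of the generators of the $i$th term of its minimal free resolution. The {\bf regularity} of $M$ is $\reg(M)=\sup_i (t_i(M)-i)$.

Sam and Snowden \cite[Theorem~1.1]{regtca} proved that $\reg(M)$ is bounded by a function of the $t_i(M)$ with $0 \le i \le 1+\lfloor \tfrac14 d^2 \rfloor$. Their argument is an induction on local cohomology along the determinantal varieties, and rests on the structure theory of \cite{symu1} and the Borel--Weil--Bott theorem. In this paper we give an elementary proof of a stronger statement:

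\begin{theorem} \label{thm:main}
Let $M$ be an $A$-module, and let $a,b \ge 0$ be integers with $t_0(M) \le a$ and $t_d(M) \le b$. Then
\begin{displaymath}
t_i(M) \le i+a+db \qquad \text{for all $i \ge d$.}
\end{displaymath}
Consequently, every non-zero $A$-module $M$ satisfies
\begin{displaymath}
\reg(M) \le t_0(M)+d \cdot \max_{0 \le i \le d} t_i(M).
\end{displaymath}
\end{theorem}

Since $(d-2)^2 \ge 0$, we have $d \le 1+\lfloor \tfrac14 d^2 \rfloor$. Thus Theorem~\ref{thm:main} contains the theorem of Sam and Snowden, and it uses strictly fewer of the $t_i$ once $d \ge 4$. The range cannot be shortened any further:

\begin{theorem} \label{thm:opt}
No function of $t_0(M), \ldots, t_{d-1}(M)$ bounds $\reg(M)$, even for finitely generated $M$.
\end{theorem}

These theorems answer the questions in \cite[\S 1.3]{regtca} about the optimal range and about explicit bounds.

The idea of the proof is to look at the \emph{first rows} of the partitions in the resolution, instead of their sizes. First rows are detected by the $d$ variables $E \otimes e_1$, and Hilbert's syzygy theorem for these variables shows that they stop growing at step $d$. On the other hand, each partition at step $i$ is obtained by adding $i$ boxes to a partition occurring in $M$, and a partition occurring in $M$ is small as soon as its first row is short.

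\begin{remark}
For $d=1$, an $A$-module is the same as a complex $\FI$-module, and Church and Ellenberg \cite{ce} proved the bound $i+a+b-1$. This is better than ours by~1, and their theorem holds over any ring. Li \cite{li} and Church \cite{church} gave shorter proofs of it, based on the shift functor.

Both halves of our argument have antecedents. Proposition~\ref{prop:width} is analogous to the bound of Bruns and Herzog \cite{bh} on the shifts in a multigraded resolution, with a block of $d$ variables in place of a single variable; treating one block at a time is a familiar device in multigraded algebra (see, e.g., \cite{ch}). The box count in Proposition~\ref{prop:boxes} appears in \cite[\S 4.1]{regtca}, and the quantity it bounds is studied in \cite[\S 3]{pdim}. Our contribution is the observation that these two facts, which we prove from scratch, already imply the theorem.
\end{remark}

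\subsection{Applications}

Evaluating an $A$-module $M$ on $\bC^n$ gives a graded module $M_n$ over the polynomial ring $A_n=\Sym(E \otimes \bC^n)$. The next result sharpens the theorem of \cite[\S 1.2]{regtca}. Here $\ell(M)$ is the supremum of the number of rows of a partition occurring in $M$.

\begin{theorem} \label{thm:stable}
Let $M$ be a non-zero $A$-module with $\ell(M)$ finite, and put $k=\ell(M)+d$. Then $\reg(M_n) \le (d+1)\reg(M_k)+d^2$ for all $n$.
\end{theorem}

We also recover the finer results of \cite{regtca} on Grothendieck classes and local cohomology, again with $d$ in place of $1+\lfloor \tfrac14 d^2 \rfloor$; see \S \ref{ss:other}.

\subsection{Open questions}

\begin{itemize}
\item For $d>1$, what is the best coefficient of $b$ in a linear bound as in Theorem~\ref{thm:main}?
\item Does a similar bound hold for $\FI_d$-modules in characteristic $p$? For $\GL_{\infty}$-equivariant modules it does not: the ideal generated by the $p$th powers of the variables has infinite regularity, as noted in \cite{ganapathy}.
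\end{itemize}

\subsection{Outline}

Standard facts are collected in \S \ref{s:bg}, and Theorem~\ref{thm:main} is proved in \S \ref{s:regbd}. The remaining results are proved in \S \ref{s:add}, on which the main theorem does not depend.

\subsection{Notation}

We put $\bV=\bC^{\infty}$, with basis $e_1,e_2,\ldots$. A partition $\lambda$ has size $|\lambda|$ and $\ell(\lambda)$ non-zero rows, and $\bS_{\lambda}$ is its Schur functor. For a graded ring $R$, we write $R_+$ for the ideal spanned by the elements of positive degree. The supremum of the empty set is $-\infty$.

\section{Background on tca's} \label{s:bg}

\subsection{Polynomial representations}

A general reference is \cite{expos}. A {\bf polynomial} representation $W$ of $\GL_{\infty}$ is a direct sum, possibly infinite, of the irreducibles $\bS_{\lambda}(\bV)$. It is graded, with $\bS_{\lambda}(\bV)$ in degree $|\lambda|$. If $\bS_{\lambda}(\bV)$ is a summand of $W$, we say that $\lambda$ {\bf occurs} in $W$. Pieri's rule \cite[I.(5.16)]{macdonald} says that $\lambda$ occurs in $\bS_{\mu}(\bV) \otimes \Sym^k(\bV)$ if and only if
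\begin{equation} \label{eq:pieri}
|\lambda|=|\mu|+k \qquad \text{and} \qquad \lambda_1 \ge \mu_1 \ge \lambda_2 \ge \mu_2 \ge \cdots.
\end{equation}

We say that a vector has {\bf weight} $k$ if $\diag(z,1,1,\ldots)$ multiplies it by $z^k$ for all $z \in \bC^{\times}$. The {\bf width} $w(W)$ is the supremum of the weights of the non-zero weight vectors in $W$. The weights of $\bS_{\lambda}(\bV)$ count the 1's in the semistandard tableaux of shape $\lambda$, so the largest is $\lambda_1$. Hence
\begin{equation} \label{eq:width}
w(W)=\sup \{ \lambda_1 : \text{$\lambda$ occurs in $W$} \}.
\end{equation}

\subsection{Minimal resolutions}

Let $M$ be an $A$-module. By semisimplicity, $M \to M/A_+M$ has an equivariant section. The resulting map $A \otimes (M/A_+M) \to M$ is surjective, by induction on the degree, and its kernel lies in $A_+ \otimes (M/A_+M)$. Iterating gives the {\bf minimal free resolution} $F_{\bullet} \to M$, with
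\begin{displaymath}
F_i=A \otimes T_i, \qquad \partial(F_{i+1}) \subset A_+ \otimes T_i, \qquad T_i \cong \Tor^A_i(M,\bC).
\end{displaymath}
We keep this notation throughout. Thus $t_i(M)$ is the supremum of the sizes of the partitions occurring in $T_i$.

Computing $\Tor$ from the Koszul resolution of $\bC$ exhibits $T_i$ as a subquotient of $M \otimes \lw^i(E \otimes \bV)$. As $\lw^i(E \otimes \bV)$ embeds in $E^{\otimes i} \otimes \bV^{\otimes i}$, we see that
\begin{equation} \label{eq:koszul}
\text{every partition occurring in $T_i$ occurs in $M \otimes \bV^{\otimes i}$.}
\end{equation}

\section{Regularity bounds} \label{s:regbd}

\subsection{Bounding the first row}

\begin{proposition} \label{prop:width}
We have $w(T_i) \le w(T_{i-1})$ for all $i>d$.
\end{proposition}

\begin{proof}
Write $A=S \otimes A'$, where $S$ is the polynomial ring on $E \otimes e_1$ and $A'$ is the polynomial ring on the $E \otimes e_j$ with $j \ge 2$. Forgetting the group action, $F_{\bullet}$ is a free resolution of $M$ over $S$. The complex
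\begin{displaymath}
F_{\bullet}/S_+F_{\bullet}=A' \otimes T_{\bullet}
\end{displaymath}
therefore computes $\Tor^S_{\bullet}(M,\bC)$. It is exact in homological degrees $i>d$, since the Koszul resolution of $\bC$ over $S$ has length $d$. Its differential preserves weights and has image in $A'_+ \otimes T_{\bullet}$.

Let $i>d$, and let $v \in T_i$ be a non-zero vector of weight $k$. In this complex $1 \otimes v$ is not a boundary, and so it is not a cycle. Its differential is thus a non-zero vector of weight $k$ in $A' \otimes T_{i-1}$. All of $A'$ has weight~0, so $T_{i-1}$ contains a non-zero vector of weight $k$.
\end{proof}

\subsection{Bounding the size from the first row}

\begin{proposition} \label{prop:boxes}
Suppose that $t_0(M) \le a$ and that $\mu$ occurs in $M$. Then $\mu$ has at most $a$ boxes below row $d$. In particular, $|\mu| \le a+d\mu_1$.
\end{proposition}

\begin{proof}
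The representation $M$ is a quotient of $F_0 \cong T_0 \otimes \Sym(\bV)^{\otimes d}$. Applying \eqref{eq:pieri} $d$ times, we find a partition $\nu$ occurring in $T_0$ with $\mu_{d+j} \le \nu_j$ for all $j \ge 1$. Now sum over $j$ and use $|\nu| \le a$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $i \ge d$, and let $\lambda$ occur in $T_i$. Proposition~\ref{prop:width} and \eqref{eq:width} give
\begin{displaymath}
\lambda_1 \le w(T_i) \le w(T_d) \le t_d(M) \le b.
\end{displaymath}
By \eqref{eq:koszul} and \eqref{eq:pieri}, there is a partition $\mu$ occurring in $M$ with $|\lambda|=i+|\mu|$ and $\mu_1 \le \lambda_1$. Proposition~\ref{prop:boxes} now gives
\begin{displaymath}
|\lambda|=i+|\mu| \le i+a+d\mu_1 \le i+a+db,
\end{displaymath}
which is the first statement. For the second, take $a=t_0(M)$ and $b=\max_{0 \le i \le d} t_i(M)$, which we may assume are finite, and note that $t_i(M)-i \le b \le a+db$ for $i<d$.
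\end{proof}

\begin{remark}
As in \cite[\S 5.1]{regtca}, one can allow coefficients in any commutative $\bC$-algebra $R$. Indeed, if $M$ is an $(R \otimes A)$-module then the same Koszul complex computes $\Tor^{R \otimes A}_i(M,R)$ and $\Tor^A_i(M,\bC)$, so the bound holds unchanged.
\end{remark}

\section{Additional results} \label{s:add}

We use two more standard facts in this section. First, $A$ is noetherian \cite[\S 2]{symu1}, so if $M$ is finitely generated then so is each $F_i$. Second, evaluation on $\bC^n$ is exact, and so takes $F_{\bullet}$ to the minimal free resolution of $M_n$ over $A_n$. Since $\bS_{\lambda}(\bC^n) \ne 0$ exactly when $\ell(\lambda) \le n$, this gives
\begin{equation} \label{eq:eval}
t_i(M_n) \le t_i(M), \quad \text{with equality if $\ell(T_i) \le n$.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:opt}}

Let $S=A_1=\Sym(E)$. Given a graded $S$-module $N=\bigoplus_{j \ge 0} N_j$, put
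\begin{displaymath}
\Phi(N)=\bigoplus_{j \ge 0} N_j \otimes \Sym^j(\bV).
\end{displaymath}
This is a module over $\Phi(S)$, which is a quotient of $A$. The functor $\Phi$ is exact and preserves finite generation, and evaluating $\Phi(N)$ on $\bC^1$ returns $N$.

For $k \ge 1$, the terms of the minimal resolution of $S/S_+^k$ are generated in degrees $0,k,k+1,\ldots,k+d-1$. Since $S/S_+^k$ has finite length, the dual complex is also a minimal resolution. After shifting degrees, we obtain a minimal resolution $G_{\bullet} \to N$ in which $G_p$ is generated in degree $p$ for $p<d$, while $G_d$ is generated in degree $k+d-1$. Let $M=\Phi(N)$. By \eqref{eq:eval}, we have $t_d(M) \ge k+d-1$, and so $\reg(M) \ge k-1$. On the other hand, $\Phi(G_{\bullet})$ resolves $M$, so for $i<d$ the long exact sequences of $\Tor$ give
\begin{displaymath}
t_i(M) \le \max_{0 \le p \le i} t_{i-p}(\Phi(G_p)) = \max_{0 \le p \le i} t_{i-p}(\Phi(S(-p))).
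\end{displaymath}
The right side is finite and independent of $k$. Thus $(t_0(M),\ldots,t_{d-1}(M))$ takes only finitely many values as $k \to \infty$, while $\reg(M) \to \infty$. \qed

\subsection{Proof of Theorem~\ref{thm:stable}}

Put $\rho=\reg(M_k)$. For $i \le d$, we have $\ell(T_i) \le \ell(M)+i \le k$ by \eqref{eq:koszul} and \eqref{eq:pieri}, and so $t_i(M)=t_i(M_k) \le \rho+i$ by \eqref{eq:eval}. Now \eqref{eq:eval} and Theorem~\ref{thm:main} give $\reg(M_n) \le \reg(M) \le \rho+d(\rho+d)$. \qed

\subsection{Other invariants} \label{ss:other}

The next proposition reduces the problem of bounding other invariants to a finite list of modules. The truncation in its proof is borrowed from \cite[Appendix~B]{symu1}.

\begin{proposition} \label{prop:list}
Fix $b \ge 0$. There is a finite set $\mathcal{P}$ of finitely generated $A$-modules such that every $M$ with $t_0(M),\ldots,t_d(M) \le b$ has a resolution of length at most $b(b+d)$ by direct sums of members of $\mathcal{P}$. The sums are finite if $M$ is finitely generated.
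\end{proposition}

\begin{proof}
Let $n=b+d$. In any $A$-module $N$, the isotypic pieces with more than $n$ rows span a submodule, by \eqref{eq:pieri}. Let $N^{\le n}$ be the quotient; this is an exact functor of $N$. Take $\mathcal{P}$ to consist of the modules $(A \otimes \bS_{\lambda}(\bV))^{\le n}$ with $\lambda_1 \le b$ and $\ell(\lambda) \le n$.

Proposition~\ref{prop:boxes} shows that $M^{\le n}=M$, so $F_{\bullet}^{\le n}$ resolves $M$. Its $i$th term is a sum of modules $(A \otimes \bS_{\lambda}(\bV))^{\le n}$ with $\lambda$ occurring in $T_i$. We have $\lambda_1 \le b$ by the hypothesis and Proposition~\ref{prop:width}, and the summand vanishes unless $\ell(\lambda) \le n$. Finally, minimality gives $|\lambda| \ge i$, so $F_i^{\le n}=0$ for $i>bn$.
\end{proof}

\begin{corollary}
The classes of the finitely generated modules $M$ with $t_0(M),\ldots,t_d(M) \le b$ span a finitely generated subgroup of the Grothendieck group $\mathrm{K}(A)$. In particular, their degrees, in the sense of \cite[\S 1.1]{regtca}, are bounded.
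\end{corollary}

\begin{proof}
Each such class is an integral combination of the classes of members of $\mathcal{P}$.
\end{proof}

For $0 \le r \le d$, let $\fa_r \subset A$ be the ideal of $(r+1) \times (r+1)$ minors, and let $\Gamma_{\le r}$ be the functor of $\fa_r$-power torsion on $A$-modules. We use the following theorem \cite[Theorem~6.10]{symu1}: if $N$ is finitely generated, then the $\rR^i\Gamma_{\le r}(N)$ are finitely generated and almost all zero. For a complex $M$ and an integer $i$, define $t_i(M)$, and hence $\reg(M)$, using $T_i=\mathrm{H}^{-i}(M \otimes^{\mathrm{L}}_A \bC)$. The next statement strengthens the theorem of \cite[\S 4.6]{regtca}.

\begin{corollary}
Let $M$ be a complex of $A$-modules with $\mathrm{H}^j(M)=0$ for $j<0$ and for $j \gg 0$, and suppose that $\sup_{i \le d}(t_i(M)-i)<\infty$. Then for each $r$, both $\rR\Gamma_{\le r}(M)$ and the cone $\rR\Sigma_{>r}(M)$ of $\rR\Gamma_{\le r}(M) \to M$ have regularity $<\infty$, and the partitions occurring in the cohomology of $\rR\Gamma_{\le r}(M)$ have boundedly many boxes below row $r$.
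\end{corollary}

\begin{proof}
The bounded complexes satisfying the conclusion form a triangulated subcategory $\mathcal{T}$ of the derived category. A finitely generated module has regularity $<\infty$ by Theorem~\ref{thm:main}. If it is also $\fa_r$-power torsion, then it has a finite filtration by quotients of modules $A/\fa_r \otimes \bS_{\nu}(\bV)$, whose partitions have at most $|\nu|$ boxes below row $r$ because $\ell(A/\fa_r)=r$. By the quoted theorem, $\mathcal{T}$ therefore contains each finitely generated module. It contains any direct sum of copies of such a module as well, since $\rR^i\Gamma_{\le r}$ commutes with direct sums by noetherianity. By Proposition~\ref{prop:list}, $\mathcal{T}$ contains every module with $t_0,\ldots,t_d<\infty$.

Now represent $M$ by a minimal free complex $F_{\bullet}=A \otimes T_{\bullet}$ with $F_i=0$ for $i \ll 0$. The subcomplex $F_{<0}$ has finitely many terms, each generated in bounded degree. The quotient $F_{\ge 0}$ is the minimal resolution of a module with $t_0,\ldots,t_d<\infty$. Both lie in $\mathcal{T}$, and hence so does $M$.
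\end{proof}

\end{document}
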